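\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\DD{\mathbb D}
\def\pp{\mathbf P^2}\def\cO{\mathcal O}\def\cE{\mathcal E}
\def\cK{\mathcal K}\def\cT{\mathcal T}\def\cC{\mathcal C}
\def\ch{\mathrm{ch}}\def\Geo{\mathrm{Geo}}\def\MZ{\mathrm{MZ}}
\def\Stab{\operatorname{Stab}}\def\Hom{\operatorname{Hom}}
\def\sys{\operatorname{sys}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}

\title{Entire Curves in the Space of Stability Conditions\\ on the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Stab^\dag(\pp)$ be the principal component of the space of stability conditions on the projective plane. We prove that the complex surface $\Stab^\dag(\pp)/\C$ contains exactly one entire curve and is Kobayashi hyperbolic modulo that curve. Its central charges are those of small quantum cohomology. Thus the complex structure of the stability manifold singles out the stringy K\"ahler moduli space, and with it the quantum differential equation and the Gamma class.
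\end{abstract}

\section*{Introduction}

Stability conditions \cite{Bri07} were introduced in part to give a meaning to the stringy K\"ahler moduli space of a variety. The stability manifold is usually too large for this purpose: its tangent space is modelled on the whole algebraic cohomology, whereas K\"ahler parameters live in $H^{1,1}$. In \cite{BriSS}, Bridgeland raises the problem of finding a structure on the stability manifold which picks out the smaller space.

The projective plane is the simplest Fano variety for which the two spaces differ. The surface
\[M=\Stab^\dag(\pp)/\C\]
was decomposed into cells and proved contractible by Li \cite{Li}, who asked about its global complex structure and about a period description of its central charges. We show that for $\pp$ no extra structure is needed. The K\"ahler moduli space, with its periods, can be read off from the complex manifold $M$.

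Let $f$ be the entire function given for real $t$ by
\[f(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\Gamma(s)^3e^{-st}\,ds
=\iint_{\R_{>0}^2}e^{-e^{t/3}(x+y+1/xy)}\,\frac{dx\,dy}{xy}.\]
The formula $Z_t(\cO(k))=f(t-2\pi ik)$ defines a homomorphism $Z_t:\mathrm K(\pp)\to\C$. Up to normalization this is the quantum cohomology central charge of Iritani \cite{Iri}, and the double integral is a period of the Landau--Ginzburg mirror.

\begin{theorem}[Proposition \ref{curve}, Theorem \ref{main}]\label{intro}
The $Z_t$ are the central charges of a holomorphic family $\sigma_t\in\Stab^\dag(\pp)$, $t\in\C$, whose image in $M$ is a closed curve $\cC$. The Kobayashi--Royden metric of $M$ is locally bounded below on $M\setminus\cC$. In particular, every non-constant holomorphic map $\C\to M$ takes values in $\cC$.
\end{theorem}

No growth or equivariance assumption is made on the map. It follows that, up to translation of $t$, the family $\sigma_t$ is the only candidate for a holomorphic embedding $\C\to M$ which turns $t\mapsto t+2\pi i$ into $\otimes\,\cO(1)$. It also follows that the universal cover of the space of three distinct points of $\C$ admits no holomorphic map of full rank to $\Stab^\dag(\pp)$. So there is no global period map from that space of critical values (Corollary \ref{final}).

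\textbf{Rough description of the proof:} Far from the geometric region, a stability condition is described by three numbers $\log Z(E_j)$, where the $E_j$ form an exceptional triple. We view them as the vertices of a large triangle. Along $\cC$ this triangle is asymptotically equilateral, and it rotates with $\Im t$. We construct a plurisubharmonic function $\Lambda$ on $M$ which extends the logarithm of the size of the triangle. On a holomorphic disc, growth of $\Lambda$ in one direction forces the triangle to rotate in the perpendicular direction. The key computation is that each full turn, for a triangle of any shape, contributes $-1$ to the linking number with $\cC$. On the other hand, a disc not contained in $\cC$ meets it non-negatively. This gives a Harnack inequality for $\Lambda$ on such discs, and hyperbolicity follows. Most of the work lies in bounding the linking number uniformly over the infinitely many cells of $M$.

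\textbf{Related works:} We rely on the description of $M$ in \cite{Li}, which builds on \cite{Mac,DP,GR}. For categories of rank two, the quotient of the stability manifold by $\C$ is a Riemann surface. It is $\C$ for $\mathbf P^1$ \cite{Ok} and a disc for the wild Kronecker quivers \cite{DK}. Bayer and Macr\`i \cite{BM} lifted mirror periods to stability conditions on local $\pp$. Following a proposal of Halpern-Leistner \cite{HL}, paths with quantum cohomology central charges were constructed by Zuliani \cite{Zu} on projective spaces and by Karube, Robotis and Zuliani \cite{KRZ} on other Fano varieties. Those results, like Proposition \ref{curve}, concern existence. The contribution of this paper is the converse statement, Theorem \ref{main}. Our plurisubharmonic functions are made from the deformed masses of \cite{DHKK}. Their triangle inequality was stated by Ikeda \cite{Ik} and its proof was completed in \cite{HLR}. The rescaling of subharmonic functions in Section 5 follows the approach to Picard's theorem of Eremenko--Sodin \cite{ES} and Lewis \cite{Le}.

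\textbf{Open questions:} We treat only the principal component, and the linking computation uses the classification of exceptional bundles on the plane. The statement makes sense in all dimensions.

\begin{conj}
Every entire curve in $\Stab^\dag(\mathbf P^n)/\C$ has the central charges of the small quantum cohomology of $\mathbf P^n$, up to reparametrization.
\end{conj}

\section*{Notations}

A class $v$ of rank $r\ne0$ is identified with the point $(\ch_1/r,\ch_2/r)$ of the plane. We put $\mu=\ch_1/r$ and $V=2\ch_2/r-\mu^2$. For a functional
\[Z=-\ch_2+a\,\ch_1+b\,r\]
we put $\Delta=\Delta(Z)=a^2+2b$, so that
\begin{equation}\label{basic}
\Delta=(a-\mu(v))^2+V(v)+2Z(v)/r(v).
\end{equation}
A real functional of this form is identified with its zero line, which has slope $a$.

\begin{center}
\begin{tabular}{p{.2\textwidth}p{.68\textwidth}}
\hline
$m(A)$, $\phi^\pm(A)$ & mass and extreme phases of a non-zero object $A$\\
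$w(A)$ & $\log|Z(A)|+i\pi\phi(A)$, for semistable $A$\\
$\sys$ & the least mass of a non-zero object\\
$\eta$-light & an object $A$ of non-zero class with $m(A)\le\eta\, m(\cO_x)$\\
twist & tensor product with $\cO(k)$, $k\in\Z$\\
basic triple & a twist of $(\cO(-1),\cO,\cO(1))$ or of $(\cO,T_{\pp}(-1),\cO(1))$\\
$d^c$ & normalized by $d^c\log|z|=d\arg z$\\
$\DD_r$, $\omega$ & the disc $|z|<r$, and $e^{2\pi i/3}$\\
$C$, $c$ & positive constants independent of the stability condition\\
\hline
\end{tabular}
\end{center}

We give $M$ the Finsler metric $\|\dot Z\|=\operatorname{diam}\{\dot Z(A)/Z(A): A\text{ stable}\}$. Logarithms of ratios of masses, and differences of extreme phases, are uniformly Lipschitz for this metric.

\section{Cells and walls}

\subsection{Review: Geometric and algebraic stability conditions}

An exceptional bundle $E$ of rank $r$ gives a point $e$ with $V(e)=-1+r^{-2}$. Its \emph{slit} is the vertical segment from $e$ down to the point $e^+$ with $V(e^+)=-1-r^{-2}$. The Le Potier curve contains two segments which join $e^+$ to the parabola $V=-1$. They bound the \emph{notch} of $E$, and the notches cover a dense set of slopes. The right segment lies on the line $L_E=\{\chi(-,E)=0\}$, for which
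\begin{equation}\label{LE}
a(L_E)=\mu(E)+\tfrac32,\qquad \Delta(L_E)=\tfrac54-r^{-2}\ge\tfrac14 .
\end{equation}
Over the interval $(\mu(E),\mu(E)+3)$, the curve and all slits lie on or below $L_E$.

Let $\cE=(E_1,E_2,E_3)$ be an exceptional triple of bundles, and let $L_i$ be the line through the two points other than $e_i$. Each $L_i$ has the form $L_F$, with slope at bounded distance from the $\mu(E_j)$. In particular $L_1=L_{E_1}$ and $L_3=L_{E_3(-3)}$. The ranks satisfy the Markov equation, so $r_2\le3r_1r_3$. We use the following results of \cite{Li}.

\begin{enumerate}
\item (1.15, 1.18, 1.19.) Points of the geometric locus $\Geo\subset M$, normalized by $Z(\cO_x)=-1$, correspond to pairs $(a,P)$. Here $\Im a>0$, and $P=\ker Z$ lies above the Le Potier curve and off the slits. With $s=\mu(P)$ we have $\Delta=(a-s)^2+V(P)$. If $V(P)>0$, every stable class of non-zero rank has $V\le0$. An exceptional bundle is stable if the open segment joining it to $P$ stays above the curve and off the slits.
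\item (2.2, 2.4, 2.5.) The chart $\Theta_\cE$ consists of the stability conditions for which the $E_j$ are stable, with arbitrary masses and with phases $\phi_1<\phi_2<\phi_3$, $\phi_1+1<\phi_3$. Its geometric points are those with $P$ in the polygon $\MZ_\cE=e_1e_1^+e_2e_3^+e_3$. They include the points with $\phi_{j+1}-\phi_j\le1$ and $\phi_3-\phi_1\ne2$. In the \emph{pure cell} $\phi_{j+1}-\phi_j\ge1$, only the shifts of the $E_j$ are stable.
\item (3.1, 3.5, 3.9, 3.10.) The space $M$ is contractible. It is the disjoint union of $\Geo$, the pure cells, and two \emph{legs} $\Theta_E^\pm$ for each $E$. The leg $\Theta^+_E$ is the non-geometric part of $\{\phi_3-\phi_2<1\}\subset\Theta_\cE$, for any triple with $E_1=E$. The leg $\Theta^-_E$ is defined dually, with $E_3=E$.
\end{enumerate}

\subsection{Stars and the retraction}

The sheaf $\cO_x$ has a filtration with factors $E_3^{n_3}$, $E_2^{n_2}[1]$, $E_1^{n_1}[2]$, where $n_1=r_1$ and $n_3=r_3$. Put $E=E_1$ and $\cK={}^\perp E=\langle E_2,E_3\rangle$. This is the derived category of a Kronecker quiver, and there is a triangle $K\to\cO_x\to E^{r}[2]$ with $K\in\cK$. When $\phi_3-\phi_2<1$ the object $K$ is semistable, and the description of $\MZ_\cE$ says that $\sigma$ is geometric exactly when $\phi(K)<\phi(E[2])$.

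The \emph{star} $S_E^+$ is the union of $\Theta_E^+$ and the pure cells with $E_1=E$. Its points are therefore given, modulo $\C$, by a point of the simply connected space $\Stab(\cK)$ of \cite{Mac} and a number $w(E)$, subject to
\[g_1:=\phi^-(K)-\phi(E[2])\ge0.\]
Dually we have $S_E^-$ and a function $g_2$. Extend $g_1$ and $g_2$ by zero to $M$. They are Lipschitz, and $g:=g_1+g_2$ equals $\phi^+(\cO_x)-\phi^-(\cO_x)$. On a pure cell, $g_j=\phi_{j+1}-\phi_j-1$. We state results for $S_E^+$ and use their duals freely.

The closure of $\Geo$ is $X=\{g=0\}$, a topological manifold with boundary. The boundary is the union of the \emph{walls} $W^\pm_E=S_E^\pm\cap X$. The open part of $W_E^+$ consists of the pairs $(a,P)$ with $\Im a>0$ and $P$ on the right side of the open slit. The remaining boundary points form the \emph{real triangles}, one in each pure cell. The real triangle of $\cE$ joins $W^+_{E_1}$ to $W^-_{E_3}$.

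For $0\le t\le1$ let $\rho_t$ multiply $g_1,g_2$ by $t$. On a pure cell it keeps the masses of the $E_j$, and on a leg it changes only the phase of $E$. Then $\rho=\rho_0$ retracts $M$ onto $X$. Write $Z^\flat$ for the normalized charge of $\rho(\sigma)$. \emph{From now on $a$ and $\Delta$ are those of $Z^\flat$.} On a pure cell and on $\Theta_E^+$ respectively,
\begin{equation}\label{flat}
Z^\flat=\sum p_iL_i,\qquad Z^\flat=pL_E+(1-p)Z_\cK .
\end{equation}
The weights are the shares of the factors of $\cO_x$ in its mass. The functional $Z_\cK$ vanishes on $E$ and is proportional to $Z$ on $\cK$. We denote its coefficient of $\ch_1$ by $a_\cK$.

\begin{lemma}\label{retract}
\textup{(a)} For every object $A$ we have $|Z^\flat(A)|\le C\,m(A)/m(\cO_x)$.

\textup{(b)} Suppose that $\Delta(\Re Z^\flat)\le\frac18$, or that $\rho(\sigma)$ lies in a given compact set. Then the retraction path of $\sigma$ has length at most $Cg$, and $m_{\rho(\sigma)}\le Cm_\sigma$.
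\end{lemma}

\begin{proof}
Both claims are clear on pure cells, so let $\sigma\in\Theta_E^+$. Choose a triple with $E_1=E$ and put $\theta=\pi(\phi(E[2])-\phi_3)$, so that $\theta<\pi(1-g_1)$. If $\theta\le0$, every stable object is a shift of $E$ or lies in $\cK$. If $\theta>0$, the objects $E[2],E_2[1],E_3$ generate a heart of $\sigma$. Any further stable object is then, up to shift, an extension $A'\to A\to E^n[2]$ with $A'\in\cK$, and stability puts the phases of $A'$ in $[\phi_3,\phi(E[2])]$. Hence
\[n|Z(E)|\le |Z(A)|\big/\sin\max(\theta,\pi/2).\]
The retraction rotates $Z(E)$ by $\pi g_1$, which gives (a).

For (b) it is enough to keep $\theta$ away from $\pi$ at $\rho(\sigma)$. The retraction then has bounded speed, and masses do not change while $g_1\ge1$. On a compact set this follows from continuity. Suppose instead that the line $\Re Z^\flat$ has $\Delta\le\frac18$. It meets the slit, so $\Re a\le\mu(E)+\sqrt{17/8}$ by \eqref{basic}. Choose the triple with $\mu(E_3)>\mu(E)+2.6$. Since $V(e_3)>-1$ and $2.6>\sqrt{17/8}+\sqrt{9/8}$, we get $\Re Z^\flat(E_3)<0$. This means $\theta<\pi/2$.
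\end{proof}

\begin{lemma}\label{nu}
Put $\nu=1+|\Delta|+(\Im a)^2$. On $M$ we have $|da|\le C\sqrt\nu\,\|\cdot\|$ and $|d\Delta|\le C\nu\|\cdot\|$.
\end{lemma}

\begin{proof}
On $\Geo$ it suffices to find two stable line bundles $\cO(k)$ whose degrees are within $C\sqrt\nu$ of $\Re a$ and at least $\sqrt\nu$ apart. They satisfy $|\dot ak+\dot b|\le C\nu\|\dot Z\|$, and $\dot\Delta=2(a-k)\dot a+2(\dot ak+\dot b)$.

If $V(P)>0$, all line bundles are stable. If $V(P)\le0$, then $|a-s|^2\le2\nu$. By density and duality we may assume that $s$ belongs to the right half of the notch of some $E$. For $k\ge s+5$, the segment from $P$ to $\cO(k)$ stays above $L_E$, and it has $V>0$ from the abscissa $s+1$ on. So these $\cO(k)$ are stable.

Elsewhere we use \eqref{flat}. The logarithms of the weights are Lipschitz, which settles the pure cells. On $\Theta^+_E$ we have
\[a-\mu(E)=\tfrac32p+(1-p)(a_\cK-\mu(E)),\qquad \Delta=(a-\mu(E))^2+V(e)-2p/r^2.\]
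Finally $\log(a_\cK-a(L_2))$ is Lipschitz, because it differs from $w(E_3)-w(K)$ by a constant.
\end{proof}

\section{Plurisubharmonic functions}

\subsection{Support functions}

Let $A$ have Harder--Narasimhan factors $A_j$. For $\Re\lambda>0$ put
\[h_\sigma(A,\lambda)=\Re\lambda\cdot\log\sum_j\exp\big(\Re(\lambda w(A_j))/\Re\lambda\big),\]
and for $\Re\lambda=0$ put $h_\sigma(A,\lambda)=\max_j\Re(\lambda w(A_j))$. This is sublinear in $\lambda$. The sum is the deformed mass $\sum|Z(A_j)|e^{t\phi(A_j)}$ with $t=-\pi\Im\lambda/\Re\lambda$, which is subadditive on exact triangles \cite{Ik,HLR}.

Fix a stability condition $\tau$. On its component define
\[H_\tau(\sigma,\lambda)=\begin{cases}\sup_A\big(h_\sigma(A,\lambda)-h_\tau(A,\lambda)\big),&\Re\lambda\ge0,\\
\sup_A\big(h_\tau(A,-\lambda)-h_\sigma(A,-\lambda)\big),&\Re\lambda\le0.\end{cases}\]
This makes sense for $\cK$ as well as for $\pp$. On $\Stab^\dag(\pp)$ define also
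\[H(\sigma,\lambda)=\begin{cases}h_\sigma(\cO_x,\lambda)+2\pi\max(\Im\lambda,0),&\Re\lambda\ge0,\\
\sup\{-h_\sigma(A,-\lambda):\Hom(A,\cO_x)\ne0\text{ for some }x\},&\Re\lambda\le0.\end{cases}\]

\begin{prop}\label{psh}
The functions $H_\tau$ and $H$ are continuous and plurisubharmonic in $(\sigma,\lambda)$. The function $H$ is sublinear in $\lambda$.
\end{prop}

\begin{proof}
By subadditivity, $h_\sigma(A,\lambda)$ is locally Lipschitz in $\sigma$ with constant $C|\lambda|$, uniformly in $A$. For the same reason the supremum may be restricted to $\tau$-stable objects when $\Re\lambda\ge0$, and to $\sigma$-stable objects when $\Re\lambda\le0$. So on each closed half-plane our functions are finite suprema of sublinear functions of $\lambda$, and they are continuous.

At $\lambda=-i$ both formulas for $H_\tau$ equal
\begin{equation}\label{top}
\pi\sup\{\phi_\sigma(B)-\phi_\tau(A):B\ \sigma\text{-stable},\ A\ \tau\text{-stable},\ \Hom(B,A)\ne0\},
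\end{equation}
and the case $\lambda=i$ is dual. Both formulas for $H$ give $\pi\phi^+(\cO_x)$ at $-i$. By Serre duality both give $\pi(2-\phi^-(\cO_x))$ at $i$.

Let $\Re\lambda>0$ and let $A_j$ be the factors of $A$ at $\sigma_0$. Near $\sigma_0$ the deformed mass of $A$ is the sum of those of the $A_j$. As $|z|e^{t\arg z/\pi}$ is convex on narrow sectors, $h_\sigma(A,\lambda)$ is at least the expression obtained by replacing $w(A_j)$ with $\log Z_\sigma(A_j)$. That expression is plurisubharmonic, and equality holds at $\sigma_0$. This proves the claim for $\Re\lambda>0$.

For $\Re\lambda<0$, subtract $\eps\log m_\sigma(A)$ inside the supremum. Then only stable objects of bounded mass matter, and by the support property they give finitely many values. So the supremum is attained at a stable object. This object remains stable nearby and gives a plurisubharmonic minorant with equality at the point. Now let $\eps\to0$.

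It remains to prove convexity in $\Re\lambda$ across the imaginary axis. Granting it, no smooth function touches our function plus $\eps|\Re\lambda|$ from above at a point of that axis, so this sum is plurisubharmonic everywhere.

For $H$ at $-i$, the linear function $\Re(\lambda w(A))$ is a support on both sides when $A$ is a stable subobject of the top factor of $\cO_x$. At $i$, take $A[2]$ to be a stable quotient of the bottom factor.

For $H_\tau$ at $-i$, choose a $\tau$-stable $A_0$ with $\pi(\phi_\sigma^+(A_0)-\phi_\tau(A_0))\ge H_\tau(\sigma,-i)-\eps$. Inductively let $B_j$ be a stable subobject of the top $\sigma$-factor of $A_j$, and let $A_{j+1}$ be a stable quotient of the bottom $\tau$-factor of $B_j$. The phase differences do not decrease. Testing on $A_j$ and $B_j$ gives, for $x>0$,
\[H_\tau(\sigma,x-i)+H_\tau(\sigma,-x-i)\ge2H_\tau(\sigma,-i)-2\eps+x\log\frac{m_\tau(A_{j+1})}{m_\tau(A_j)}.\]
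Masses are bounded below, so averaging over $j$ removes the last term. The point $i$ is dual, and the point $0$ is immediate.
\end{proof}

\subsection{A Schwarz lemma and the size function}

\begin{prop}\label{schwarz}
Let $\sigma_z$, $z\in\DD_R$, be a holomorphic family.

\textup{(a)} If it lies in $M$ and $g\le B$, its speed at $0$ is at most $C(B+1)/R$.

\textup{(b)} Suppose that it lies in $\Stab(\cK)$, that $\phi^+(K)\le B$ on the disc, and that $\phi^-(K)\ge-B$ at $0$. Then $|\dot Z(A)/Z(A)|\le C(B+1)/R$ at $0$ for all stable $A$.
\end{prop}

\begin{proof}
Rescale so that the family is defined on the closed unit disc, and put $\tau=\sigma_0$. Assume first that $H_\tau(\sigma_z,-i)\le B'$. For $|u|=1$ put $\lambda(z)=-i(2+u/z+\bar uz)$, which lies in $-i[0,4]$ on the unit circle. The function $H_\tau(\sigma_z,\lambda(z))$ is subharmonic on the punctured disc. It is bounded near $0$ by the Lipschitz estimate, so it is at most $4B'$. For $\tau$-stable $A$ and small $z$ it is at least $\Re\big(\lambda(z)\log(Z_z(A)/Z_0(A))\big)$. Letting $z\to0$ and varying $u$ gives $|\dot Z(A)/Z(A)|\le4B'$.

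In (a), $\phi^+(\cO_x)$ is subharmonic and $\phi^-(\cO_x)$ is superharmonic. Subtracting the harmonic extension of the boundary values of $\phi^+(\cO_x)$, we get a lift for which both lie in $[-B,0]$. Testing against points shows that a stable object of phase $\phi$ has its cohomology sheaves in degrees $[-\phi-B-2,-\phi]$. So \eqref{top} is at most $\pi(B+2)$.

In (b), an object of $\cK$ whose top cohomology sheaf is in degree $j$ maps non-trivially to some $K[-j]$. If it is stable, its phase is at most $B-j$. A $\tau$-stable object is a shift of a complex $E_2^{n}\to E_3^{n'}$ in degrees $-1,0$ whose phase is at least $-B-1$. So \eqref{top} is at most $\pi(2B+2)$.
\end{proof}

The function $\beta(\sigma,\lambda)=H(\sigma,\lambda)+H(\sigma,-\lambda)$ descends to $M\times\C$ and is a seminorm in $\lambda$. Define
\[D(\sigma)=\max_{|\lambda|=1}\beta(\sigma,\lambda),\qquad \Lambda=\log D.\]
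For every local holomorphic function $p$, the function $|e^p|D=\max_{|\lambda|=1}\beta(\sigma,\lambda e^p)$ is plurisubharmonic. Hence \emph{$\Lambda$ is plurisubharmonic}. Since $\beta(\sigma,i)=\pi(g+2)$ and $\beta(\sigma,1)=\log(m(\cO_x)/\sys)$, we have $\Lambda>0$ and
\begin{equation}\label{size}
D\asymp1+g+\log\big(m(\cO_x)/\sys\big).
\end{equation}
The right side is Lipschitz.

\section{The quantum cohomology curve}

\subsection{Lifting the central charge}

Put $q=e^t$, $t'=t-3\Gamma'(1)$, $H_d=\sum_{j\le d}j^{-1}$ and $H_d^{(2)}=\sum_{j\le d}j^{-2}$. Summing residues gives
\begin{equation}\label{series}
f(t)=\sum_{d\ge0}\frac{(-q)^d}{2\,d!^3}\Big((t'-3H_d)^2+\frac{\pi^2}2+3H_d^{(2)}\Big).
\end{equation}
Thus $f'''=-qf$, and $f(t-2\pi ik)$ is quadratic in $k$, so that $Z_t$ is well defined. Barnes' asymptotic formula \cite[\S5.7]{Lu} gives
\begin{equation}\label{barnes}
f(t)\sim2\pi\sqrt3\,e^{-z}/z,\qquad z=3e^{t/3},\quad \Re t\to+\infty,\quad|\Im t|\le7\pi/2.
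\end{equation}

\begin{prop}\label{curve}
The $Z_t$ lift to a holomorphic family $\sigma_t$, $t\in\C$, with $\sigma_{t+2\pi i}=\sigma_t\otimes\cO(1)$. Each $\sigma_t$ is geometric or lies in the chart of a basic triple.
\end{prop}

\begin{proof}
\emph{I. The half-plane $\Re t'\le-2\pi/3$.} Here $|q|<0.022$. Take means and variances with the complex weights $(-q)^d/d!^3$, normalized to have sum $1$. The mean of $3H_d$, its variance, and the mean of $3H_d^{(2)}$ have absolute values less than $0.07$, $0.22$ and $0.07$. Completing the square in \eqref{series} shows that the roots of $k\mapsto Z_t(\cO(k))$ are within $0.025$ of
\begin{equation}\label{roots}
t'/2\pi i\pm1/\sqrt8 .
\end{equation}
Both lie in the upper half-plane. So $Z_t$ is the charge of a geometric stability condition with $V(P)>0$. The number $\pi(\phi(\cO(l))-\phi(\cO(k)))$ is the sum of the angles subtended by $[k,l]$ at the two roots.

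\emph{II. Horizontal lines.} For real $t$ put $J=f(t+\pi i)$ and
\[Y=3J-f(t+3\pi i)=\sum_d\frac{q^d}{d!^3}\Big((t'-3H_d)^2+\frac{7\pi^2}2+3H_d^{(2)}\Big)>34.\]
The Wronskian of two solutions of $y'''=\pm qy$ solves $y'''=\mp qy$. Comparing terms with $d=0$ gives
\[\Im(\bar JJ')=-\pi f(t),\qquad\Im\big(\overline{f(t+2\pi i)}f'(t+2\pi i)\big)=-\pi Y.\]
So $\vartheta=-\arg J$ and $-\arg f(t+2\pi i)$ increase strictly from $0$. By \eqref{roots}, $\pi/3<\vartheta<\pi$ at $t'=-2\pi/3$. For $t'\ge-2\pi/3$, the double integral and the alternating series \eqref{series} give $|J|\le f(t-\log8)<11.2$. Hence $3|J|<Y$ there.

It follows that $\arg(3J-Y)$ lies between $-\pi$ and $-\vartheta$ while $\vartheta<2\pi$. It also lies in $(-3\pi/2,-\pi/2)$ for $t'\ge-2\pi/3$. By \eqref{barnes} and the argument principle, $f$ has no zero with $|\Im t|\le3\pi$.

\emph{III. The half-strip $\Re t'\ge-2\pi/3$, $0\le\Im t\le\pi$.} Put $w_k=\log f(t-2\pi ik)$ for $|k|\le1$. We claim that
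\begin{equation}\label{ineq}
\Im(w_1-w_0)>0,\qquad\Im(w_1-w_{-1})>\pi.
\end{equation}
On the left edge this holds because both roots lie in the unit disc. On the lower edge it follows from monotonicity, and for large $\Re t$ from \eqref{barnes}. On the upper edge the two quantities are $2\vartheta$ and $\vartheta-\arg(3J-Y)$. The second inequality is clear for $\vartheta\ge\pi$. For $\pi/3\le\vartheta<\pi$ it is equivalent to $6\Re J<Y$, which holds. The maximum principle gives \eqref{ineq}.

The harmonic function $\Im(w_{-1}-w_0)$ vanishes at just one boundary point, the point of the upper edge with $\vartheta=\pi$. By \eqref{barnes} its zero set has one end at infinity. So that set is a single arc. Along it $B=e^{w_{-1}-w_0}$ is monotone, starts at $3+Y/|J|$, and tends to $+\infty$. Thus $B>3$ on the arc. Below the arc, \eqref{ineq} defines $\sigma_t$ in the chart of $(\cO(-1),\cO,\cO(1))$, in agreement with I on the left edge.

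Above the arc let $T=T_{\pp}(-1)$, whose class is $3[\cO]-[\cO(-1)]$. The function $Z_t(T)/Z_t(\cO(-1))=3/B-1$ has negative real part on the boundary of this region and at infinity, hence throughout. Put
\[w_T=w_{-1}+\pi i+\log(1-3/B).\]
Then $\Im(w_T-w_0)>0$ and $\Im(w_1-w_0)>\pi$. The function $\Im(w_1-w_T)$ is positive on the arc by \eqref{ineq}, equals $\vartheta$ on the upper edge, and is positive at infinity. So it is positive, and we obtain $\sigma_t$ in the chart of $(\cO,T,\cO(1))$. The two definitions agree near the arc by the mutation rule \cite[Proposition 3.17]{Mac}, \cite[3.1]{Li}.

Finally extend by duality and twists. The first chart is invariant under the reflection in the lower edge, and the second under the reflection in the upper edge. The part of the upper edge with $\vartheta<\pi$ is geometric: apply 1.1(2) to the first triple if $2\vartheta\le\pi$, and to the second otherwise. So the extensions agree.
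\end{proof}

\subsection{The two ends}\label{ends}

As $\Re t\to-\infty$ we have $a-t'/2\pi i\to0$, and the curve is a graph $\Delta=\Delta_\cC(a)$ with $\Delta_\cC\to1/8$. For a large $A$ and a small $c$, we call
\[\cT_{\rm lv}=\{\sigma\in\Geo:\Im a\ge A,\ |\Delta|\le c(\Im a)^2\}\]
the \emph{large volume tube}.

At the other end define $z,y$ by $\log Z(\cO(j))=-z\omega^{-j}-y\omega^j+\mathrm{const}$ for $|j-k|\le1$. For large $R$ the cone
\[|z|>R,\qquad|y|<c|z|,\qquad|\arg z-2\pi k/3|<\pi/3+1/10\]
is a chart of $M$. It is glued from three basic charts as in step III, the ratio $B$ being exponentially large where they meet. On it the metric is comparable to the Euclidean one and $D\asymp g\asymp|z|$. Moreover, on its intersection with $S^+_{E_1}$,
\begin{equation}\label{kron}
|\log(m(E_3)/m(E_2))|\asymp|z|
\end{equation}
for the basic triple in question. Indeed, for $y=0$ the argument of $w(E_3)-w(E_2)$ lies asymptotically in $[0,\pi/3]\cup[2\pi/3,\pi]$.

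On consecutive charts the coordinates differ by constants and exponentially small terms, since $Z(\cO(k+2))\sim Z(\cO(k-1))$ on the overlap. By \eqref{barnes} the curve is the graph of a bounded function $y_k(z)$. The functions $\xi=(y-y_k(z))/z$ agree on overlaps up to factors $1+O(1/z)$. We patch them by a partition of unity in $\arg z$, and call a region $\cT_{\rm far}=\{|\xi|\le c\}$ the \emph{far tube}.

In particular $t\mapsto\sigma_t$ is proper and has degree one onto its image $\cC$. So $\cC$ is a closed curve with normalization $\C$.

\section{Linking with the curve}

We want to count how often a path winds around $\cC$. On $X$ this is essentially the winding number of $\Delta$ around $0$. However, $\Delta$ also vanishes at many boundary points which have nothing to do with $\cC$, so we first correct it.

\subsection{An equation for the curve}

Fix a small $\delta>0$. Consider the geometric points with $|\Delta|<\delta$. Let $N_+$ be the closure in $X$ of those for which some integer $j$ satisfies $s<j\le\Re a-\frac1{10}$. Define $N_-$ dually, and let $N_0$ be the closure of the rest. Put
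\[N=N_+\cup N_-\cup N_0,\qquad\Xi_k=\{\sigma\in N_0:|Z(\cO(k))|\le\delta^5\}.\]
Let $N_*$ be the closure of $N_0\setminus\bigcup\Xi_k$.

Since $\Im\Delta=2\Im a\,(\Re a-s)$, on $N_\pm$ we have $\pm\Im\Delta\ge0$ and $\Im a\le5\delta$, and the line $\Re Z$ passes below $\cO(j)$. On $\Xi_k$ we have $|a-k|^2\le2\delta$. The two sides of a slit are disjoint in $X$, so the sets $N_+$, $N_-$, $\Xi_k$ are pairwise disjoint.

Let $X^\circ\subset X$ be the union of $\Geo$, the open walls of line bundles, and the real triangles of basic triples. It is open in $X$ and contains $\cC\cap X$. We claim that it contains $N_*$, and that $N_*$ is compact modulo twists outside $\cT_{\rm lv}$. If $\Im a\ge2\sqrt\delta$, then $V(P)\ge2\delta$ and there is nothing to prove. Otherwise, after a twist, $0\le s\le1$ and $-\frac1{10}\le\Re a\le\frac{11}{10}$, and the line $\Re Z$ has $|\Delta(\Re Z)|\le5\delta$. By \eqref{basic} it passes above the point $T_{\pp}(-1)$ and above the lower ends of the slits of $\cO$ and $\cO(1)$, with a uniform margin. As the $|Z(\cO(k))|$ are bounded below, every limit lies in $X^\circ$.

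Let $\chi=\chi(|\Delta|)$ be the piecewise linear function which equals $\delta^2$ for $|\Delta|\le\delta/2$ and $0$ for $|\Delta|\ge\delta$. On $X\setminus N_*$ define
\begin{equation}\label{Phi}
\Phi=\begin{cases}\Delta&\text{outside }N,\\ \Delta\pm i\chi&\text{on }N_\pm,\\ (a-k+i\chi)^2+2Z(\cO(k))&\text{on }\Xi_k.\end{cases}
\end{equation}
By \eqref{basic} this is continuous and equals $\Delta+O(\delta^2)$. It has no zeros.

\begin{lemma}\label{equation}
There is a twist-invariant continuous function $\Phi$ on $M$ with the following properties.
\begin{enumerate}
\item Locally it is a holomorphic equation of $\cC$ times a nowhere vanishing function.
\item On $\cT_{\rm lv}$ it is $\Delta-\chi_1\Delta_\cC(a)$, where $\chi_1$ is a smooth cut-off function of $|\Delta|/(\Im a)^2$.
\item On the rest of $X$ it is given by \eqref{Phi}, outside a subset of $X^\circ$ which is compact modulo twists.
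\end{enumerate}
\end{lemma}

\begin{proof}
Twists translate $a$ by integers, so they act freely and properly, and $M/\Z$ is homotopy equivalent to a circle. The line bundle $\cO(\cC)$ on it is therefore topologically trivial. This gives a function $\Phi_0$ satisfying (1). Since $\cT_{\rm lv}/\Z\to M/\Z$ is a homotopy equivalence, we can arrange (2).

On $X^\circ/\Z$, the ratio of the prescribed function to $\Phi_0$ is defined and non-zero outside a compact set. The obstruction to extending it without zeros, after enlarging that set, lies in
\[H^2_c(X^\circ/\Z)\cong H_2(X^\circ/\Z,\partial X^\circ/\Z).\]
The manifold $X^\circ$ is contractible, because its interior is that of $X$. Its boundary is the chain of open walls
\[\dots,\ W^+_{\cO(-1)},\ W^-_{\cO(1)},\ W^+_{\cO},\ W^-_{\cO(2)},\ \dots\]
glued along real triangles, so it is contractible too. The group vanishes. Multiply $\Phi_0$ by the pull-back under $\rho$ of the extended ratio, and increase $A$.
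\end{proof}

On the open part of $W_E^+$ we have $s=\mu(E)$ and $V(P)<0$. So \eqref{Phi} does not take values in $[0,\infty)$ there, except possibly on $\Xi_{k+1}$ when $E=\cO(k)$. Away from this set and the compact set of Lemma \ref{equation}, we call the determination of $\arg\Phi$ in $(0,2\pi)$, extended to the closed wall by continuity, the \emph{wall branch}.

\subsection{Light objects}

\begin{lemma}\label{narrow}
Let $\sigma\in X$ satisfy $\Delta(\Re Z)\le\frac18$, and let $v$ be the class of an $\eta$-light object, with $\eta$ small. Then $r(v)\ne0$ and $-3\le V(v)\le C\eta$. If $\sigma\in N_\pm$, then $\pm(\Re a-\mu(v))>0$. If $\sigma\in\Xi_k$, then $|\mu(v)-k|+|V(v)|\le C\eta$.
\end{lemma}

\begin{proof}
The estimates below are uniform, so we may take $\sigma$ geometric and generic. The line $\ell=\Re Z$ passes through $P$. We shall write it as a convex combination
\begin{equation}\label{comb}
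\ell=\sum p_iL_i,\qquad\Delta(L_i)\ge\tfrac14,\qquad p_i|L_i(A)|\le2m(A)\ \text{ for all objects }A.
\end{equation}

Suppose that some triple has $\mu(E_1)<s<\mu(E_3)$, and that $\ell$ passes above $e_2$ and below $e_1,e_3$. Then $P\in\MZ_\cE$, the objects $E_1[2],E_2[1],E_3$ generate a heart, and $\ell$ is negative on all three. The three sides $L_i$ satisfy \eqref{comb}.

To look for such a triple, start with the pair $(\cO(k),\cO(k+1))$, where $k<s<k+1$. The line $\ell$ passes above at most one line bundle. If it passes above one of these two, take the triple of consecutive line bundles centred there. Otherwise we have a pair $(E,F)$ above $\ell$, and a unique triple $(E,E',F)$. If $\ell$ passes above $e'$ we stop. If not, we repeat with whichever of $(E,E')$ and $(E',F)$ surrounds $s$.

If this never stops, then $s$ lies in a half of the notch of some $E$, say the right half. The triples are eventually $(E,E_2,E_3)$ with $e_2,e_3$ tending to the end of the notch. The line $\ell$ crosses the slit of $E$ and meets the side of the notch at a point $Q$. So $\ell=pL_E+(1-p)L'$ with $0<p<1$, where $L'$ joins $e$ to $Q$. The slope of $L'$ is less than that of $L_3$, which is less than $\mu(E)$. Hence $\Delta(L')\ge\Delta(L_3)\ge\frac14$ by \eqref{basic}. As in Lemma \ref{retract}, a stable object outside $\cK$ is, up to shift, an extension of $E^n[2]$ by an object with phases in $[\phi_3,\phi(E[2])]$. Since $\ell$ is negative on $E_3$ and on $E[2]$, we get $p|L_E(A)|\le|\ell(A)|$ for stable $A$. This proves \eqref{comb} in the remaining case.

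Let $a_i$ be the slope of $L_i$. Then
\[\sum_{i<j}p_ip_j(a_i-a_j)^2=\sum p_i\Delta(L_i)-\Delta(\ell)\ge\tfrac18 .\]
Therefore some pair satisfies $p_i\ge c$ and $p_ip_j|a_i-a_j|\ge c$. For a triple this holds because the differences of slopes are bounded. In the notch case,
\[(1-p)|a_1-a_2|=|\Re a-\mu(E)-\tfrac32|\]
is bounded above and below, because $(\Re a-\mu(E))^2\le17/8$. The variance inequality then bounds $p$ below.

Let $Q=L_i\cap L_j$. It is a vertex of the triple or the point above, so $-2\le V(Q)\le0$. By \eqref{comb}, both $|\ch_1(v)-\mu(Q)r(v)|$ and $|L_i(v)|$ are at most $C\eta$. As $v$ is a non-zero lattice vector, $r(v)\ne0$. So $\mu(v)$ and $V(v)$ are within $C\eta$ of $\mu(Q)$ and $V(Q)$.

On $N_+$ the construction gives $\mu(Q)\le j\le\Re a-\frac1{10}$, and $N_-$ is dual. On $\Xi_k$ it gives a basic triple containing $\cO(k)$. The side opposite to $\cO(k)$ has weight at most $2\delta^5$, so $Q=\cO(k)$.
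\end{proof}

Choose a twist-invariant function $\psi\le0$ on $M$, smooth off $\cC$, such that
\begin{equation}\label{psi}
dd^c\psi=2\pi[\cC]-\Omega
\end{equation}
with $\Omega$ smooth. We take it supported in $\cT=\cT_{\rm lv}\cup\cT_0\cup\cT_{\rm far}$. Here $\cT_0\subset\rho^{-1}(X^\circ)$ is compact modulo twists, and it contains the exceptional set of Lemma \ref{equation} and the part of $N_*$ outside $\cT_{\rm lv}$. On the two tubes we take $\psi$ to be a truncated logarithm of $|\Delta-\Delta_\cC|/(\Im a)^2$ and of $|\xi|$. Then $\|\Omega\|\le CD^{-2}$ on $\cT_0\cup\cT_{\rm far}$. Among the stars, only those of line bundles meet $\cT$.

\begin{lemma}\label{light}
There is $\eta_0>0$ with the following property. If one object is $\eta_0$-light along a path $\gamma$ in $M$, then $\rho\gamma$ avoids $\rho(\cT_0)\cup\cT_{\rm lv}$, and $\arg\Phi$ has a branch with values in $(-\pi,3\pi)$ along $\rho\gamma$. If the object is an exceptional bundle $E$, the branch can be chosen to agree with the wall branch on $W_E^\pm$.
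\end{lemma}

\begin{proof}
Lemma \ref{retract}(b) excludes $\rho(\cT_0)$. When $V(P)>0$, stable classes have $V\le0$ or rank zero. By \eqref{basic} this bounds $\sys/m(\cO_x)$ below on $\cT_{\rm lv}$, and also at the points with $\Re a=s$ and $\frac18\le V(P)\le(\Im a)^2$.

If $\rho\gamma$ avoids $N\cup\{\Delta<0\}$, we can take $\arg\Phi\in(-\pi,\pi)$. Otherwise consider any point of $\rho\gamma$ in that set. It has $\Delta(\Re Z)\le\frac18$. This is clear on $N_\pm$ and $\Xi_k$, and when $Z$ is real. In the remaining case $\Re a=s$ and $\Delta(\Re Z)=V(P)<(\Im a)^2$, so it follows from the first paragraph. By Lemma \ref{retract}(b), Lemma \ref{narrow} applies at all these points to the class $v$ of our object.

By \eqref{basic} and Lemma \ref{retract}(a), $\Delta=(a-\mu(v))^2+V(v)+O(\eta_0)$ along the whole path. Put
\[\Phi_v=(a-\mu(v)+i\chi)^2+\min(V(v),0).\]
We claim that $\Phi_v/\Phi$ avoids $(-\infty,0]$. Where $|\Delta|\ge\delta/2$, and on $\Xi_k$, the ratio is close to $1$. On the rest of $N_\pm$, both functions have imaginary part of sign $\pm$. This proves the claim. Since $a+i\chi$ lies in the closed upper half-plane, $\arg\Phi_v$ has a branch in $[0,2\pi]$, and we use the nearest branch of $\arg\Phi$.

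For $v=[E]$ we use this branch in all cases. On the open walls of $E$, the imaginary parts of $\Phi$ and $\Phi_v$ both have the sign of $\Re a-\mu(E)$. So it is the wall branch.
\end{proof}

\subsection{The linking estimate}

Put $\alpha=d\arg\Phi-d^c\psi$. The singularities along $\cC$ cancel. Locally $\alpha$ is a smooth form plus the differential of a continuous function, and $d\alpha=\Omega$. For a path $\gamma$, let $\hat\gamma$ be obtained by attaching the retraction paths at both ends, so that $\hat\gamma$ begins and ends in $X$. Define
\[I(\gamma)=\int_{\hat\gamma}\alpha .\]
This is additive under concatenation, and on the boundary of a disc it equals the integral of $\Omega$.

\begin{prop}\label{coarse}
For every path, $|I(\gamma)|\le C\big(1+\int_\gamma\|\cdot\|/D\big)$.
\end{prop}

\begin{proof}
We choose a large $D_0$ and then a small $\eps$. By \eqref{size} it suffices to bound $I$ on paths of length $L\le\eps D$, where $D$ is taken at the initial point. Either one of $g_1,g_2$ is at least $L$ all along $\gamma$, or $g\le C\eps D$ all along $\gamma$.

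\emph{I. $g_1\ge L$.} The path lies in one star $S_E^+$. If $E$ is not a line bundle, the star avoids $\cT$ and the wall branch gives $|I|\le2\pi$. Otherwise, sweep $\hat\gamma$ by multiplying $Z(E)$ by $e^x$ for $0\le x\le x_0$, with $x_0$ very large. The final path retracts, outside $\cT$, to a path on which $Z^\flat$ is close to $L_E$. So its integral is small.

The endpoints sweep out two paths in the wall. Outside $\cT_0$, the function $\Phi$ is semialgebraic of bounded complexity in the weight of $E$. The set $\cT_0$ can only be met on a segment belonging to a compact family. So these two integrals are bounded.

It remains to bound the integral of $\Omega$ over the swept surface. By \eqref{kron}, at a point of $\cT$ in the star, the restriction to $\cK$ determines $D$ up to a constant factor. Call this value $D_1$. An orbit of the sweep meets $\cT$ for $x$ in a set of length at most $CD_1$, and $\|\Omega\|\le CD_1^{-2}$ there. The sweep does not change the velocities of the $w(E_j)$. Over $\gamma$ we have $D_1\ge cg_1\ge cL$, so this part contributes $O(1)$. Over a retraction path $D_1$ is constant up to a bounded factor, and only a piece of length $CD_1$ contributes. This part is also $O(1)$.

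\emph{II. $g\le C\eps D$ and $D\ge D_0$.} By \eqref{size}, one object is $e^{-cD}$-light along $\gamma$. The paths $\rho_t\gamma$ avoid $\cT_0$ and $\cT_{\rm lv}$ by Lemma \ref{light}. They also avoid $\cT_{\rm far}$: there $\log(m(\cO_x)/\sys)\le Cg$, and masses do not change on the way from $\sigma$ to such a point. So $I(\gamma)=I(\rho\gamma)$, which is bounded by Lemma \ref{light}.

\emph{III. $g\le C\eps D$ and $D\le D_0$.} Now $L$ and $g$ are as small as we wish. If $\rho\gamma$ meets $\rho(\cT_0)$, then $\hat\gamma$ is a short path near a compact set, by Lemma \ref{retract}(b). Near $\cT_{\rm lv}$ we have
\[|\alpha|\le C\big(|da|/\Im a+|d\Delta|/(\Im a)^2\big),\]
which Lemma \ref{nu} bounds. In the remaining case $I(\gamma)$ is the change of $\arg\Phi$ along $\rho\gamma$, and $\nu\le C(1+|\Delta|)$. By Lemma \ref{nu}, either $\Delta$ stays in a narrow sector with $|\Delta|>\delta/2$, or $\rho\gamma$ stays in one of $N_+$, $N_-$, $\Xi_k$. In each case \eqref{Phi} has a bounded argument.
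\end{proof}

\section{Rotation and hyperbolicity}

\subsection{Rescaled limits}

In this subsection, $F_n$ are holomorphic maps to $M$ from discs which exhaust $\C$, and
\begin{equation}\label{hyp}
\Lambda(F_n(\zeta))-\log D_n\longrightarrow\Re\zeta\quad\text{in }L^1_{\rm loc}
\end{equation}
for some numbers $D_n$. As $\Lambda>0$, we have $D_n\to\infty$. By Hartogs' lemma, Proposition \ref{schwarz} and \eqref{size}, on any compact set and for large $n$,
\begin{equation}\label{bounds}
\|F_n'\|\le CD_ne^{\Re\zeta},\qquad D\circ F_n\asymp D_ne^{\Re\zeta}.
\end{equation}
We use the following remark repeatedly. If a non-negative quantity is $O(D)$, and is constant up to $o(D_n)$ on compact subsets of a horizontal strip, then it is $o(D_n)$. To see this, let $\Re\zeta\to-\infty$.

The $j$-th \emph{successive minimum} of a stability condition is the least $m$ such that the objects of mass at most $m$ span a lattice of rank at least $j$.

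\begin{lemma}\label{triangle}
After passing to a subsequence, there are numbers $u_1,u_2,u_3\in\C$, not all equal, and a locally finite family of horizontal lines, with the following property. For each complementary strip one can order the $u_j$ and find triples $(E_1,E_2,E_3)$, depending on $n$ and of ranks $e^{o(D_n)}$, such that locally uniformly on the closed strip:
\begin{enumerate}
\item $\pi g_j/D_n\to\Im((u_{j+1}-u_j)e^\zeta)$. Where this is positive for $j=1$ (resp.\ $j=2$), $F_n$ lies in $S^+_{E_1}$ (resp.\ $S^-_{E_3}$).
\item $D_n^{-1}\log(m(E_i)/m(E_j))\to\Re((u_i-u_j)e^\zeta)$. Up to factors $e^{o(D_n)}$, these masses are the successive minima, and the largest is $m(\cO_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{I. The strips.} Pass to locally uniform limits $\hat g_j$ of $g_j/D_n$, and put $\hat g=\hat g_1+\hat g_2$. The functions $\beta(F_n(\zeta),\lambda e^{-\zeta})/D_n$ are subharmonic in $\zeta$, asymptotically bounded, and uniformly Lipschitz in $\lambda$. By Liouville's theorem a subsequence tends to a non-zero seminorm $\beta_0(\lambda)$. Hence $\pi\hat g=\beta_0(ie^\zeta)$. So the support of $dd^c\hat g$ is a non-empty union of horizontal lines, invariant under translation by $\pi i$.

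Where both $\hat g_j$ are positive, $F_n$ lies in a pure cell and both are harmonic. Suppose that $\hat g_2=0<\hat g_1$ at a point near which $\hat g$ is harmonic. Normalize by a holomorphic function so that $\phi^+(K)=o(D_n)$ nearby. By Proposition \ref{schwarz}(b), the restriction to $\cK$ has speed at most $C(g_2+o(D_n))$ on a smaller neighbourhood. Gronwall's inequality gives $\hat g_2=0$ near the point. Conversely, suppose that $\hat g_2=0<\hat g_1$ on an open set. After normalizing as in the proof of Proposition \ref{schwarz}(a), the restriction to $\cK$ has speed $o(D_n)$. Then $\hat g$ is harmonic there, being a limit of multiples of $\phi(E)$.

On each line of the support one of the $\hat g_j$ vanishes identically. The lines are locally finite. This is clear if $\hat g$ has a zero, since $\beta_0$ then has rank one. Otherwise, near an accumulation line we have, say, $\hat g_1>0$. Then $\hat g_2$ is subharmonic and $O(e^{\Re\zeta})$, and it vanishes on all nearby lines of the support. By Phragm\'en--Lindel\"of it vanishes between them. So $\hat g$ is harmonic there, which is absurd.

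Each strip therefore has width at most $\pi$. It is either \emph{pure}, with both $\hat g_j>0$, or \emph{degenerate}, with one $\hat g_j$ identically zero.

\emph{II. Pure strips.} The functions $(w(E_{j+1})-w(E_j))/D_n$ have holomorphic limits which are $O(e^{\Re\zeta})$. On each boundary line the imaginary part is $0$ or $\pi\hat g$, and it is $0$ if the width is $\pi$. After subtracting a multiple of $e^\zeta$, the limit is real on both lines. By reflection and Liouville's theorem it is a multiple of $e^\zeta$. The multiplicities $n_j\le m(\cO_x)/\sys$ are constant on the strip, so they are $e^{o(D_n)}$. Hence so are the ranks.

\emph{III. Degenerate strips.} Say $F_n$ lies in $S_E^+$ and $\hat g_2=0$. The restriction to $\cK$ is constant up to $o(D_n)$. So $r(E)$ and $m(K)/\sys(\cK)$ are $e^{o(D_n)}$. As in II,
\[D_n^{-1}\big(\log(m(K)/m(E))+i\pi g_1\big)\longrightarrow ue^\zeta\]
for some $u\ne0$. We need an exceptional pair in $\cK$ with ranks $e^{o(D_n)}$ and masses $e^{o(D_n)}m(K)$. Fix a point of the strip. If its image lies in a pure cell, take the pair of that cell. If it lies in the leg, take a pair of ranks at most $2r(E)$. This works provided that $1+|a_\cK-\mu(E)|=e^{o(D_n)}$.

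Suppose instead that $|a_\cK-\mu(E)|\ge e^{\kappa D_n}$ with $\kappa>0$. This persists, with a smaller $\kappa$, on compact subsets of the strip. We work near a vertical segment across the strip, so far to the left that $D\le\eps D_n$ with $\eps\ll\kappa$. By \eqref{flat} and Lemma \ref{nu}, $\nu\to\infty$ on a neighbourhood of the closed segment, so no pure cell is met there. The adjacent strips are then degenerate, and by I we have $\hat g=0$ on both boundary lines.

Let a leg of $E'$ be met in this neighbourhood. At a point of our strip,
\[m(E')\ge|L_E(E')|\,m(E)+|Z_\cK(E')|\,m(K).\]
So $r(E')$, $|L_E(E')|$ and $|Z_\cK(E')|$ are at most $e^{C\eps D_n}$. But
\[Z_\cK-L_E=\big(a_\cK-\mu(E)-\tfrac32\big)\big(\ch_1-\mu(E)\,r\big)+r/r(E)^2 .\]
This forces $\mu(E')=\mu(E)$, so $E'=E$.

Now cross the boundary line on which $ue^\zeta<0$. On both sides, $D_n^{-1}\log(Z(K)/Z(E))$ tends to a multiple of $e^\zeta$. The two multiples agree, by continuity of masses and of $\sys$. So the imaginary part changes sign, and we pass from $W_E^+$ to $W_E^-$ through $\Geo$, while $Z^\flat(K)\to0$. On the way $P$ lies vertically above $e$. There $Z^\flat(E)>0$ and $Z^\flat(K)=-1-r(E)Z^\flat(E)<-1$, a contradiction.

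\emph{IV. Adjacent strips give the same triangle.} The successive minima and the $g_j$ are continuous in the limit. On a line with $\hat g=0$, the minima determine the three numbers $u_je^\zeta$ up to translation. On a line with $\hat g_2=0<\hat g_1$, two of them have the same imaginary part. The third is identified by the mass of $E_1$, which is the same bundle on both sides.
\end{proof}

\begin{prop}\label{turn}
Under \eqref{hyp}, every $\zeta$ satisfies $\limsup_n|I(F_n[0,\zeta])+\Im\zeta|\le C$, with an absolute constant $C$.
\end{prop}

\begin{proof}
We may pass to the subsequence of Lemma \ref{triangle}. The maps $F_n$ avoid $\cT_0\cup\cT_{\rm lv}$, where $D$ is bounded. In a chart of the far tube, $(z,y)/D_n$ tends to a constant vector times $e^\zeta$. So $\xi$ tends to a constant together with its derivatives, and $F_n^*\Omega\to0$. We may therefore replace $[0,\zeta]$ by any path with the same ends.

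If $F_n$ lies in the far tube with $\xi\to0$, add a small constant to $\xi$ along the path. Asymptotically $\Omega$ is pulled back from the $\xi$-disc, so by Proposition \ref{coarse} this changes $I$ by $O(1)$. The new path has the description of Lemma \ref{triangle} with a slightly different triangle, and only that description is used below. So we may assume that the path stays at distance at least a constant times $D_n$ from $\cC$. The integral of $d^c\psi$ along it tends to zero. Along the two retraction paths at its ends this integral is bounded, because $\xi$ is asymptotically a fractional linear function of the parameter. It remains to follow $\arg\Phi$.

Let $u_*$ be a vertex opposite to a shortest side. Let $d,d'\ne0$ be the vectors from $u_*e^\zeta$ to the other two vertices. The angle between them is at most $\pi/3$. As $\Im\zeta$ increases, it passes cyclically through four kinds of overlapping intervals:
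\begin{itemize}
\item[(L)] $\arg d$, $\arg d'$ and their sum lie in $(-\pi/2,\pi/2)$;
\item[(B)] $\Im d,\Im d'>0$;
\item[(H)] $-d,-d'$ satisfy (L);
\item[(T)] $\Im d,\Im d'<0$.
\end{itemize}
The vertex $u_*$ is in turn the lightest, the bottom, the heaviest and the top one. We cut a vertical path at points in the overlaps and compute the four contributions.

The retraction compresses the triangle vertically. On (L) and (H) this makes the angle at $u_*$ less than $\pi/3$. Points of $\cC$ with large $D$ have nearly equilateral triangles. So on these intervals the retraction avoids $\cC$, and we may compute in $X$.

\emph{(L).} There is a gap after the first successive minimum. So the lightest bundle $E$ is the same on all the strips crossed, and it is $\eta_0$-light. The retracted path goes from $W_E^-$ to $W_E^+$. By Lemma \ref{light}, the change of $\arg\Phi$ is the difference of the wall branches at its ends.

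\emph{(B).} The path lies in $S_E^+$. Let $S'$ be the set of points of the star from which $g_1$ can be increased indefinitely without meeting $\cC$. Over a compact subset of $\Stab(\cK)/\C$ the curve $\cC$ is bounded. So $S'$ is simply connected: increase $g_1$, and then contract. Our path lies in $S'$ together with its two retraction paths. Indeed, some side at $u_*$ is at least as long as the opposite side, and increasing $g_1$ makes it longer.

We now join the two ends inside $W_E^+\cap S'$. First make $m(E)$ extremely small. Next move the restriction to $\cK$ to a value which does not occur on $\cT$ or, if $E=\cO(k)$, on $\Xi_{k+1}$. Then make $m(E)$ extremely large, move the restriction to its final value, and reduce $m(E)$ to its final value. The wall branch is defined along this whole path. So the change of $\arg\Phi$ is again the difference of the wall branches. The interval (T) is dual.

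\emph{(H).} There is a gap after the second successive minimum. So the line through the two lighter bundles is constant. At the start it is $L_E$. At the end it is $L_{E'(-3)}$, where $E'$ is the new top bundle. Hence $E'=E(3)$. The two bundles have ranks $e^{o(D_n)}$ and are exponentially light, so Lemma \ref{retract}(a) shows that $Z^\flat$ approaches $L_E$ uniformly. By \eqref{LE}, $\Phi=\Delta$ stays close to a number at least $\frac14$, and $\arg\Phi$ changes by $o(1)$. However, $\Re a-s$ tends to $\frac32$ on $W_E^+$ and to $-\frac32$ on $W^-_{E(3)}$. So the wall branch tends to $0$ at the start and to $2\pi$ at the end. The change of $\arg\Phi$ is therefore the difference of the wall branches \emph{minus $2\pi$}.

The wall branches telescope, so $l$ full turns contribute $-2\pi l+O(1)$. A horizontal segment in (L) contributes $O(1)$ by Lemma \ref{light}. Incomplete turns at the two ends contribute $O(1)$ by \eqref{bounds} and Proposition \ref{coarse}.
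\end{proof}

\subsection{A Harnack inequality}

For a holomorphic disc $F$ not contained in $\cC$, let $A(z,r)$ be the mean of the non-negative function $(\Lambda-\psi)\circ F$ over $z+\DD_r$. The next lemma says that this function is superharmonic up to a small error.

\begin{lemma}\label{three}
There is a constant $C_0$, and for each $\eps>0$ a constant $C_\eps$, such that every such $F:\DD_8\to M$ satisfies
\[A(0,4)\le C_0A(0,1)+\eps\sup_{\DD_8}\Lambda\circ F+C_\eps.\]
\end{lemma}

\begin{proof}
Consider discs $F_n$ with $\Lambda_n=\Lambda\circ F_n\le M_n\to\infty$. It suffices to prove $A(0,4)\le C_0A(0,1)+o(M_n)$ along a subsequence. By compactness of subharmonic functions we may assume that $\Lambda_n/M_n\to U$ in $W^{1,1}_{\rm loc}$. After a further extraction, for almost every $z$ the functions $\Lambda_n(z+\zeta/M_n)$ converge in $L^1_{\rm loc}$, modulo constants, to $dU_z(\zeta)$.

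Fix $l\ge1$, put $h=l/M_n$, and let $I_e(z)=I(F_n[z,z+he])$ for $e=1,i$. For almost every $z$,
\begin{equation}\label{CR}
\limsup_n|I_e(z)/l+d^cU_z(e)|\le C/l .
\end{equation}
If $dU_z\ne0$, this is Proposition \ref{turn} after a linear change of $\zeta$. If $dU_z=0$, Proposition \ref{schwarz} on arbitrarily large $\zeta$-discs shows that the speed in $\zeta$ is $o(D)$. Then Proposition \ref{coarse} applies.

The functions $I_e/l$ are uniformly integrable on $\DD_7$. To see this, let $\mu_n$ be the Riesz measure of $\Lambda_n$ on $\DD_{7.5}$, which has mass $O(M_n)$. Put
\[R_n(z)=CM_n+\int\frac{d\mu_n(z')}{|z-z'|}.\]
The Riesz representation gives $\Lambda_n\le\Lambda_n(z)+1$ within distance $1/R_n(z)$ of $z$. So $\|F_n'\|/D\le CR_n$ by Proposition \ref{schwarz}. The functions $R_n/M_n$ are bounded in $L^{3/2}$, and by Proposition \ref{coarse} so are the $I_e/l$. Hence \eqref{CR} also holds in $L^1(\DD_7)$.

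Choose a smooth function $\varphi\ge0$, supported in $\overline{\DD}_6$, whose Laplacian is non-negative outside $\DD_{1/2}$ and at least $1$ on $\DD_5\setminus\DD_{1/2}$. Let $\varphi_n$ be its convolution with the normalized indicator function of $[0,h]^2$. The integral of $F_n^*\Omega$ over $z+[0,h]^2$ is
\[I_1(z)+I_i(z+h)-I_1(z+ih)-I_i(z).\]
Multiply by $\varphi(z)/h^2$, integrate, and move the differences onto $\varphi$. By \eqref{CR},
\[\frac1{M_n}\int\varphi_nF_n^*\Omega=-\int U\,dd^c\varphi+O(1/l)+o(1).\]
On the other hand, \eqref{psi} and positivity of intersections give $dd^c(\psi\circ F_n)\ge-F_n^*\Omega$. Together these yield
\[\int\big((\Lambda-\psi)\circ F_n\big)\,dd^c\varphi_n\le\big(C/l+o(1)\big)M_n .\]
Since $\Lambda-\psi\ge0$ and $l$ is arbitrary, the lemma follows from the choice of $\varphi$.
\end{proof}

\begin{prop}\label{harnack}
There are constants $C$ and $d$ such that, for $R\ge1$, every holomorphic $F:\DD_{CR}\to M$ not contained in $\cC$ satisfies
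\[\sup_{\DD_R}\Lambda\circ F\le CR^d\big(1+A(0,1)\big).\]
\end{prop}

\begin{proof}
As $\Lambda$ is subharmonic, Lemma \ref{three} gives, after scaling,
\begin{equation}\label{iter}
A(z,4r)\le C_0A(z,r)+4\eps A(z,16r)+C_\eps.
\end{equation}
Let $F$ be defined near the closed unit disc. Put $r(z)=(1-|z|)/64$ and
\[S=\sup_{|z|<1}(1-|z|)^kA(z,r(z)),\]
where $k\ge2$ is so large that $17C_0(64/65)^k\le\frac14$. The number $S$ is finite. A covering argument gives $A(z,16r(z))\le C_k(1-|z|)^{-k}S$.

Given $z$, let $z'$ be the point at distance $r(z)$ from it towards the origin, or the origin itself if $|z|<r(z)$. Then $A(z,r(z))\le17A(z',4r(z'))$. In the first case $1-|z'|=\frac{65}{64}(1-|z|)$. Applying \eqref{iter} at $z'$ gives
\[S\le\big(\tfrac14+68\eps C_k\big)S+17C_0A(0,\tfrac1{64})+17C_\eps .\]
For small $\eps$ this bounds $S$, and hence $A(0,\frac12)\le C(1+A(0,\frac1{64}))$. Rescale and iterate, and use subharmonicity of $\Lambda$ once more.
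\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
The Kobayashi--Royden metric of $M$ is locally bounded below on $M\setminus\cC$. Consequently, the Kobayashi pseudodistance between two distinct points vanishes if and only if both lie on $\cC$, and every entire curve in $M$ is contained in $\cC$.
\end{theorem}

\begin{proof}
Otherwise there are holomorphic maps $F_n:\DD_1\to M$ with $F_n(0)\to\sigma\notin\cC$ and $\|F_n'(0)\|\to\infty$. Fix a closed coordinate ball $B$ around $\sigma$ which is disjoint from $\cC$. Rescale $F_n$ so that the unit disc is the largest disc centred at $0$ which is mapped into $B$. By Cauchy's estimate, the new domains exhaust $\C$.

The entire function $\theta(z)=(e^{e^z}-e)/20$ maps $\DD_1$ into itself. So $A(0,1)$ is bounded for the maps $F_n\circ\theta$. For large $R$, the image under $\theta$ of a disc of radius $C\log\log R$ contains the circle $|z|=R$. Proposition \ref{harnack} and the maximum principle give
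\[\limsup_n\,\sup_{\DD_R}\Lambda\circ F_n\le C(\log\log R)^d .\]
By Proposition \ref{schwarz},
\[\limsup_n\,\sup_{\DD_1}\|F_n'\|\le CR^{-1}\exp\big(C(\log\log R)^d\big).\]
The right side tends to $0$ as $R\to\infty$. But $F_n(\overline{\DD}_1)$ reaches the boundary of $B$, which is a contradiction. The other assertions follow, since $\cC$ is the image of $\C$.
\end{proof}

\begin{cor}\label{final}
\begin{enumerate}
\item A holomorphic map $\C\to\Stab^\dag(\pp)$ either lies in one $\C$-orbit, or has the form $z\mapsto u(z)\cdot\sigma_{t(z)}$ with $u$ and $t$ entire.
\item If $F:\C\to M$ is holomorphic and injective, and $F(t+2\pi i)=F(t)\otimes\cO(1)$, then $F(t)=\sigma_{t+t_0}$ for a constant $t_0$.
\item Every biholomorphism of $M$ preserves $\cC$.
\item For a connected complex manifold $Y$, a holomorphic map $\C\times Y\to M$ either factors through $Y$ or takes values in $\cC$. In particular there is no holomorphic map of rank three from $\C^2\times\DD_1$ to $\Stab^\dag(\pp)$. This space is the universal cover of the configuration space of three points in $\C$.
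\end{enumerate}
\end{cor}

\begin{proof}
A non-constant map to $\cC$ lifts to the normalization, which gives (1). In (2) the lift is injective, hence affine, and equivariance makes it a translation. Statement (3) holds because $\cC$ is the union of the entire curves. In (4), if one line $\C\times\{y\}$ is not contracted, the same is true for all nearby lines. They map to $\cC$, and so does everything by the identity theorem. For the last assertion apply this to both factors $\C$: the induced map to $M$ has rank at most one.
\end{proof}

\end{document}
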